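\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\rchi}{\overline{\chi}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Homology and intersections of subgroups]{Homology and intersections of subgroups of extensions of centralizers of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A limit group is a finitely generated subgroup of a group built from a free group by repeatedly extending centralizers. Carrying out this construction with pro-$p$ groups, Kochloukova and Zalesskii \cite{KZ1} obtained a class $\mathcal L$ of pro-$p$ groups, whose definition is recalled in Subsection \ref{classL}. They proved that these groups are of type $FP_\infty$ and free-by-(torsion-free poly-procyclic). Snopce and Zalesskii \cite{SnZ} showed that they split as finite graphs of groups with procyclic edge groups, and that the non-abelian ones have negative Euler characteristic. Several basic properties of abstract limit groups are still unknown for $\mathcal L$, residual freeness among them \cite{SoZ}.

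Three further results on a group $G\in\mathcal L$ were obtained by Kochloukova and Zalesskii in \cite{KZ2}. Their Theorem A computes the growth of $\dim H_j(U_i,\mathbb F_p)$ along a chain of open subgroups with trivial intersection; for $j\geq 3$ and for the deficiency, the intersection may have cohomological dimension up to $2$. Their Theorem B says that for non-abelian $G$ the minimal number of generators $d(G)$ increases on passing to a subgroup of index $p$. Their Theorem C says that for non-abelian $G$ a finitely generated subgroup containing a non-trivial normal subgroup is open. The present paper strengthens these results, beginning with the one on homology.

\medskip
{\bf Theorem A} {\it Let $1\neq G\in\mathcal L$ and let $H$ be a finitely generated subgroup of $G$.
\begin{itemize}
\item[(i)] If $[G:H]=\infty$ and $U_1\geq U_2\geq\cdots$ are open subgroups of $G$ with $\bigcap_iU_i\leq H$, then
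$$\lim_{i}\frac{\dim H_j(U_i,\mathbb F_p)}{[G:U_i]}=\begin{cases}-\chi(G)&\text{if }j=1,\\ 0&\text{if }j\neq1.\end{cases}$$
\item[(ii)] There is an open subgroup $U$ of $G$ containing $H$ such that, for every descending chain $\{N_i\}$ of open normal subgroups of $U$ with trivial intersection, the relative homology satisfies
$$\lim_{i}\frac{\dim H_j(U,H;\mathbb F_p[U/N_i])}{[U:N_i]}=\begin{cases}\chi(H)-\chi(U)&\text{if }j=1,\\ 0&\text{if }j\neq1.\end{cases}$$
\end{itemize}}

\medskip
The case $H=1$ of (i) is \cite[Thm.~A(iii)]{KZ2}. No bound on the cohomological dimension of $\bigcap_i U_i$ is assumed. Part (ii) is a pro-$p$ form of the $L^2$-Hall property introduced by Antol\'{\i}n and Jaikin-Zapirain \cite{AJ}.

For the number of generators we obtain a Schreier inequality. It is an equality for the free, the abelian and the Demushkin groups in $\mathcal L$.

\medskip
{\bf Theorem B} {\it If $G\in\mathcal L$ and $U$ is an open subgroup of $G$, then
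$$d(U)\geq d(G)-([G:U]-1)\,\chi(G).$$}

\medskip
A version of \cite[Thm.~B]{KZ2} for the rational rank of abstract limit groups is due to Gutierrez and Weigel \cite{GW}.

Our principal result says that the groups in $\mathcal L$ have Howson's property and satisfy the strengthened Hanna Neumann inequality. Put $\rchi(S)=\max\{0,-\chi(S)\}$. For $S\in\mathcal L$ this number vanishes exactly when $S$ is abelian.

\medskip
{\bf Theorem C} {\it Let $H$ and $K$ be finitely generated subgroups of $G\in\mathcal L$. Then $H\cap K$ is finitely generated and
$$\sum_{HgK\in H\backslash G/K}\rchi(H\cap gKg^{-1})\leq\rchi(H)\,\rchi(K).$$}

\medskip
The case $H=K$ already gives a quantitative form of \cite[Thm.~C]{KZ2} for the class $\mathcal L$; see Corollary \ref{core}.

The Hanna Neumann inequality was proved for free pro-$p$ groups by Jaikin-Zapirain \cite{J} and for non-soluble Demushkin groups by Jaikin-Zapirain and Shusterman \cite{JS}. Howson's property for Demushkin groups and their free pro-$p$ products is due to Shusterman and Zalesskii \cite{ShZ}. Chatzidakis and Zalesskii \cite[\S6]{CZ} proved finite generation of $H\cap K$ in certain procyclic amalgams under extra hypotheses, for instance when $H$ does not split as a free pro-$p$ product. For abstract limit groups the inequality follows from work of Antol\'{\i}n and Jaikin-Zapirain \cite{AJ}, Brown and Kharlampovich \cite{BK}, and Fisher and Morales \cite{FM}.

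The abstract proofs rest on completing a compact piece of a covering space to a finite cover, as in Wilton's work \cite{W}, and this is not available for pro-$p$ groups. We follow instead the plan of \cite{J,JS}: find an open submodule of $\mathbb F_p[[G/H]]$ with zero first homology gradient, and then count along a composition series. What is new is the way this submodule is found. In Section \ref{characters} we construct characters of open subgroups that kill an edge group without creating second homology. In Section \ref{gradients} we use them to show that the edges of the standard tree contribute nothing to the gradient.

\section{Preliminaries}

\subsection{Homology of pro-$p$ groups}

We write $k=\mathbb F_p$. Groups are pro-$p$, subgroups are closed, maps are continuous, and modules are profinite $k[[G]]$-modules. The symbol $\otimes$ denotes the completed tensor product over $k$ with the diagonal action. For $S\leq G$ let $J(G/S)$ be the kernel of the augmentation $k[[G/S]]\to k$. By definition $H_j(G,S;M)=H_{j-1}(G,J(G/S)\otimes M)$.

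We use freely Shapiro's lemma and the fact that homology commutes with inverse limits \cite{RZ1}. A module $M$ is free if and only if $H_1(G,M)=0$. In that case every $M\otimes L$ is free, and $M$ is free over every subgroup. A module is of type $FP_\infty$ if and only if all its homology groups are finite. We shall refer to the next two facts.

\begin{itemize}
\item[(H1)] A finite module $X$ has a filtration with factors $k$. Hence
$$\dim H_j(G,M\otimes X)\leq\dim X\cdot\dim H_j(G,M).$$
\item[(H2)] If $Y$ is a profinite $G$-space, then $H_j(G,k[[Y]]\otimes M)$ is the profinite direct sum of the groups $H_j(G_y,M)$, one for each orbit \cite{Mel}. In particular these groups generate it, and the direct sum of finitely many of them embeds in it.
\end{itemize}

Let $M$ be of type $FP_\infty$. By (H1) the ratio $\dim H_j(N,M)/[G:N]$ does not increase as the open normal subgroup $N$ decreases. We denote its limit by $\beta_j^G(M)$. If $S\leq G$ and $L$ is an $S$-module of type $FP_\infty$, then
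\begin{equation}\label{restrict}
\lim_{N\to1}\dim H_j(S,L\otimes k[G/N])/[G:N]=\beta_j^S(L),
\end{equation}
because $k[G/N]$ is a direct sum of copies of $k[S/S\cap N]$. In particular $\beta_j^G(k[[G/S]])=\beta_j^S(k)$.

Suppose that $\Gamma$ is normal in $G$ and $Q=G/\Gamma$ is torsion-free and $p$-adic analytic. Then $k[[Q]]$ is a Noetherian domain \cite{AB}. By Harris's theorem \cite[Thm.~2.1]{BLLS}, the rank of a finitely generated $k[[Q]]$-module $E$ is the limit of $\dim H_0(Q_1,E)/[Q:Q_1]$ as the open normal subgroup $Q_1$ tends to $1$. Take a resolution of $M$ by finitely generated free modules, pass to $\Gamma$-coinvariants, and apply this theorem to the cokernels of the differentials. We find that $H_1(\Gamma,M)$ is finitely generated over $k[[Q]]$ and
\begin{equation}\label{harris}
r_\Gamma(M):=\rk H_1(\Gamma,M)=\inf_{N\geq\Gamma}\frac{\dim H_1(N,M)}{[G:N]}\ \geq\ \beta_1^G(M).
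\end{equation}

\subsection{The class $\mathcal L$}\label{classL}

Let $G_0\neq1$ be free pro-$p$ of finite rank. For $n\geq1$ let $G_n=G_{n-1}\amalg_{C_n}A_n$, where $C_n$ is a self-centralized procyclic subgroup of $G_{n-1}$ and $A_n=C_n\times B_n$, with $B_n\neq 1$ free abelian of finite rank. The class $\mathcal L$ consists of the finitely generated subgroups of all such groups $G_n$. The following results are known.

\begin{itemize}
\item[(L1)] A group in $\mathcal L$ has finite cohomological dimension and type $FP_\infty$. Centralizers of its non-trivial elements are free abelian of finite rank, and its soluble subgroups are abelian \cite[\S\S3--5]{KZ1}. Consequently its maximal abelian subgroups are malnormal.
\item[(L2)] For $S\in\mathcal L$ we have $\beta_1^S(k)=\rchi(S)$ and $\beta_j^S(k)=0$ for $j\geq2$ \cite[Thm.~A]{KZ2}. If $S$ is non-abelian, then $\chi(S)<0$ \cite[Thm.~C]{SnZ}.
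\item[(L3)] Let $\mathcal N$ be the set of free normal subgroups $\Gamma$ of $G_n$ such that $G_n/\Gamma$ is torsion-free and $p$-adic analytic. Then $\mathcal N$ is non-empty, is closed under finite intersections, and has trivial intersection \cite[Thm.~4.2, Prop.~4.3]{KZ1}.
\end{itemize}

The integrality in the next lemma is the Atiyah property of \cite[\S5]{JS}.

\begin{lemma}\label{integer}
Let $G=G_n$ and let $M$ be of type $FP_\infty$. Then $\beta_1^G(M)=r_\Gamma(M)$ for all sufficiently small $\Gamma\in\mathcal N$, so $\beta_1^G(M)$ is an integer. If $M'$ is an open submodule of $M$, then $\beta_1^G(M')\leq\beta_1^G(M)$.
\end{lemma}

\begin{proof}
Every open subgroup contains a member of $\mathcal N$. By \eqref{harris} the integers $r_\Gamma(M)$ therefore decrease to $\beta_1^G(M)$. The last assertion holds because $\beta_2^G(M/M')=0$ by (H1) and (L2).
\end{proof}

\begin{lemma}\label{dimtwo}
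Let $Y=G_n\sqcup G_n/A_1\sqcup\dots\sqcup G_n/A_n$ and let $J$ be the kernel of the augmentation $k[[Y]]\to k$. Let $S\leq G_n$ and let $M$ be an $S$-module. Then $H_j(S,k[[Y]]\otimes M)\to H_j(S,M)$ is injective for $j=2$ and bijective for $j\geq3$. Hence $H_2(S,J\otimes M)=0$.
\end{lemma}

\begin{proof}
By Shapiro's lemma we may take $S=G_n$. For $j\geq2$ the map is then $\bigoplus_iH_j(A_i,M)\to H_j(G_n,M)$. The claim follows by induction on $n$ from the Mayer--Vietoris sequence, since $G_0$ and the $C_i$ have cohomological dimension $1$.
\end{proof}

\subsection{The standard pro-$p$ tree}

When $G=G_n$ with $n\geq1$, we write $G^-,C,B,A$ for $G_{n-1},C_n,B_n,A_n$. We fix a generator $c$ of $C$, and let $\rho:G\to G^-$ be the retraction killing $B$. The standard pro-$p$ tree $T$ has vertex space $G/G^-\sqcup G/A$ and edge space $G/C$. The exact sequence
$$0\to k[[G/C]]\to k[[G/G^-]]\oplus k[[G/A]]\to k\to0$$
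gives the Mayer--Vietoris sequences, and also the isomorphisms
\begin{equation}\label{excision}
J(G/A)\cong\Ind_{G^-}^GJ(G^-/C),\qquad J(G/G^-)\cong\Ind_A^GJ(A/C).
\end{equation}
We need two structure theorems.

\begin{itemize}
\item[(T1)] A pro-$p$ group acting on a pro-$p$ tree fixes a vertex, or has a non-abelian free subgroup acting freely, or has a normal edge stabilizer with quotient $\Z$ or $\mathbb Z/2\amalg\mathbb Z/2$ \cite[Thm.~3.18]{RZ2}.
\item[(T2)] A finitely generated $H\leq G$ is the fundamental group of a finite graph of groups with procyclic edge groups, whose vertex groups are finitely generated stabilizers in $H$ of vertices of $T$. Every vertex stabilizer in $H$ is conjugate in $H$ into one of them. This is \cite[Thm.~A]{SnZ}, which applies because the action on $T$ is acylindrical.
\end{itemize}

An element that fixes no vertex generates a subgroup acting freely. A non-procyclic abelian subgroup fixes a vertex \cite[Cor.~5.5]{KZ1} but no edge. It thus fixes exactly one vertex, which is then fixed by its centralizer. By induction $A_1,\dots,A_n$ are maximal abelian in $G$. Up to conjugacy, a maximal abelian subgroup of $G$ either equals $A$, or lies in $G^-$ and contains no conjugate of $c$, or is procyclic and acts freely.

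An open subgroup $V$ is the fundamental group of a graph of groups over the finite graph $V\backslash T$ \cite[Prop.~4.4]{ZM}. The connecting map of the Mayer--Vietoris sequence with coefficients $\Z$ is a homomorphism $\gamma_V$ from $V$ to the group of cycles $H_1(V\backslash T,\Z)$. It kills the vertex stabilizers and is compatible with inclusions of open subgroups. For an edge $e$ of $T$, let $\nu_e:V\to\Z$ give the coefficient of the image of $e$ in $\gamma_V$.

\begin{lemma}\label{crossing}
If $h\in G$ fixes no vertex, then for every sufficiently small open subgroup $V$ containing $h$ there is an edge $e$ such that $\nu_e(h)$ is a unit.
\end{lemma}

\begin{proof}
As $\langle h\rangle$ acts freely, the connecting map $H_1(\langle h\rangle,k)\to H_0(\langle h\rangle,k[[G/C]])$ is injective. It is the inverse limit of the connecting maps for the groups $V$.
\end{proof}

\section{Proof of Theorem B}

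Let $G\leq G_n$, and take $Y$ and $J$ from Lemma \ref{dimtwo}. For $U$ open in $G$, let $\mathcal K(U)$ be the kernel of $H_1(U,J)\to H_1(U,k[[Y]])$. By that lemma the sequence
$$0\to H_2(U,k[[Y]])\to H_2(U,k)\to\mathcal K(U)\to0$$
is exact, and $H_j(U,k[[Y]])\cong H_j(U,k)$ for $j\geq3$. The stabilizer $U_y$ of a point $y\in Y$ is free abelian, say of rank $r_y$. By (H2) only finitely many orbits have $r_y\geq2$. Since $\sum_{j\geq2}(-1)^j\binom rj=\max\{r-1,0\}$, we obtain
\begin{equation}\label{defect}
d(U)-1+\chi(U)=\dim\mathcal K(U)+\sum_{y\in U\backslash Y}\max\{r_y-1,0\}.
\end{equation}

We compare the right side for $U$ and for $G$. Each $G$-orbit is a union of $U$-orbits with the same value of $r_y$, so the sum for $U$ is at least the sum for $G$. The inclusion of the constants $k\to k[G/U]$ induces a map
$$H_1(G,J)\to H_1(G,J\otimes k[G/U])=H_1(U,J).$$
This map is injective because $H_2(G,J\otimes(k[G/U]/k))=0$, and by naturality it sends $\mathcal K(G)$ into $\mathcal K(U)$. Hence $d(U)+\chi(U)\geq d(G)+\chi(G)$. As $\chi(U)=[G:U]\chi(G)$, the theorem follows. \qed

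\section{Characters of open subgroups}\label{characters}

For a finitely generated pro-$p$ group $G$, let $\mathbf H(G)$ be the inverse limit of the spaces $H_1(V,\Q)=V^{ab}\otimes_{\Z}\Q$ over the open subgroups $V$. For $a\in G$ choose $q\geq1$ with $a^q\in V$, and let $[a]_V$ be $1/q$ times the class of $a^q$. These classes define an element $[a]\in\mathbf H(G)$. The group $G$ acts on $\mathbf H(G)$ by conjugation, with $g[a]=[gag^{-1}]$. The space $\mathbf H(G)$ is unchanged on passing to an open subgroup, and the construction is functorial.

\begin{lemma}\label{separate}
Let $G=G_n$ and $1\neq a\in G$. Then $[a]\neq0$, and every $g\in G$ that fixes $[a]$ commutes with $a$.
\end{lemma}

\begin{proof}
We use induction on $n$. In a free pro-$p$ group of finite rank, every finitely generated subgroup is a free factor of an open subgroup \cite{Lub}. Applied to $\langle a\rangle$, this gives $[a]\neq0$. If $g$ does not commute with $a$, then $\langle a,gag^{-1}\rangle$ is free of rank $2$, so $[a]$ and $g[a]$ are linearly independent. This settles $n=0$. It also shows that in a finitely generated virtually free group the stabilizer of $[a]$, for $a$ of infinite order, has no non-abelian free subgroup.

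Let $n\geq1$. The group $H=\langle a,g\rangle$ fixes $[a]$. After conjugating, we are in one of three cases.

\smallskip
1. Suppose that $a$ fixes no vertex. By Lemma \ref{crossing}, $\gamma_V(a^{[G:V]})\neq0$ for all sufficiently small open normal $V$. So $[a]\neq0$. Let $\widetilde V$ be generated by the vertex stabilizers in $V$. The group $G/\widetilde V$ is virtually free, and it acts on the pro-$p$ tree $\widetilde V\backslash T$ with finite vertex stabilizers and cyclic edge stabilizers \cite[3.5, 3.6]{RZ2}. The image of $a$ in it has infinite order. Hence the image of $H$ is infinite and has no non-abelian free subgroup. By (T1) it has derived length at most $3$. Letting $V$ tend to $1$, we see that $H$ is soluble, and so abelian.

\smallskip
2. Suppose that $a\in A\setminus C$. Choose $\theta:A\to\Z$ with $\theta(C)=0$ and $\theta(a)\neq0$. For $V$ open and normal, the graph of groups decomposition gives a character of $V$ that equals $\theta$ on $V\cap A$ and kills the other vertex groups. It is non-zero on $[a]_V$, and it vanishes on $g[a]_V$ unless $g\in VA$. Thus $[a]\neq0$, and $g\in\bigcap_VVA=A$.

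\smallskip
3. Suppose that $a\in G^-$. Applying $\rho$ and induction, we find that $[a]\neq0$ and that $\rho(H)$ is abelian. Assume that $H$ is not abelian. Since $\rho$ is injective on conjugates of $G^-$, the group $H$ fixes no vertex. By (T1) and (L1) it contains an element $h$ that fixes no vertex.

Choose open normal subgroups $V_1\geq V_2\geq\cdots$ with trivial intersection such that $\rho(V_i)=V_i\cap G^-$, and call this last group $V_i^-$. Such subgroups are cofinal, since any $V$ can be replaced by $V\cap\rho^{-1}(V\cap G^-)$. Put $q_i=[G:V_i]$. The cycles $\gamma_i=q_i^{-1}\gamma_{V_i}(h^{q_i})$ are compatible, and by Lemma \ref{crossing} we may assume that they are non-zero.

\medskip
{\bf Claim.} {\it If the image of the edge $e=xC$ lies in the support of $\gamma_i$, then $a$ fixes $[\rho(x)c\rho(x)^{-1}]_{V_i^-}$.}

\medskip
The image of $e$ does not separate $V_i\backslash T$. So $V_i$ is an HNN extension of a subgroup containing $V_i^-$, with a stable letter $t$ and one relation $t^{-1}ut=u'$. Here $u$ is $V_i$-conjugate to a generator of $V_i\cap xCx^{-1}$, and $\nu_e$ is, up to sign, the exponent of $t$. Let $\delta$ be the endomorphism of $V_i$ that fixes the base group and sends $t$ to $ut$. Both $\rho$ and $\rho\delta$ are retractions of $V_i$ onto $V_i^-$. The element $y=h^{q_i}$ fixes $[a]$, so $\rho(y)$ and $\rho\delta(y)$ fix $[a]\in\mathbf H(G^-)$. By induction they commute with $a$. Hence $a$ fixes their classes in $H_1(V_i^-,\Q)$. These classes differ by $\pm\nu_e(y)[\rho(u)]_{V_i^-}$, and $\nu_e(y)\neq0$. This proves the claim.

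\smallskip
The graph $V_1\backslash T$ is bipartite, so the support of $\gamma_1$ contains two edges at a common vertex of the form $V_1xG^-$. Because $\rho(V_1)=V_1\cap G^-$, these edges have distinct images in $V_1^-\backslash G^-/C$. Every edge in the support of $\gamma_i$ lifts to an edge in the support of $\gamma_{i+1}$. In the limit we get edges $x_1C$ and $x_2C$ of $T$ that lie over the support of every $\gamma_i$ and satisfy $\rho(x_1)C\neq\rho(x_2)C$. By the claim and induction, $a$ commutes with $\rho(x_l)c\rho(x_l)^{-1}$ for $l=1,2$. So $a$ lies in both groups $\rho(x_l)C\rho(x_l)^{-1}$, contrary to the malnormality of $C$ in $G^-$.
\end{proof}

Let $R=k[[s]]$. For a character $\varphi:V\to\Z$, let $R_\varphi$ be $R$ with $v\in V$ acting as $(1+s)^{\varphi(v)}$. The $R$-module $E=H_j(V,M\otimes R_\varphi)$ satisfies $E/sE\hookrightarrow H_j(V,M)$. So it is finitely generated when $M$ is of type $FP_\infty$, and it is then finite if and only if it is torsion. For such $M$ we note three facts.

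\begin{itemize}
\item[(R1)] If $E$ is finite, it remains finite when $V$ is replaced by an open subgroup, or $M$ by $M\otimes X$ with $X$ finite. This follows from the filtration in (H1).
\item[(R2)] If $V$ is abelian and some $v\in V$ with $\varphi(v)\neq0$ acts trivially on $M$, then $E$ is finite. Indeed $E$ is killed by $(1+s)^{\varphi(v)}-1$.
\item[(R3)] Finiteness of $E$ is an open condition on $\varphi\in\operatorname{Hom}(V,\Z)$. Indeed $E$ is computed by a complex of finitely generated free $R$-modules whose matrices depend continuously on $\varphi$, and the condition is that suitable minors do not vanish.
\end{itemize}

\begin{lemma}\label{perturb}
Let $Z$ be a maximal abelian subgroup of $G=G_n$, and let $\Omega$ be a closed subset of one conjugacy class with $\Omega\cap Z=\emptyset$. Let $V_1$ be open, let $L$ be a $V_1$-module of type $FP_\infty$, and let $\varphi_1:V_1\to\Z$ kill $V_1\cap Z$. Assume that $H_1(V_1,L\otimes R_{\varphi_1})$ is finite. Then there are an open normal subgroup $V\leq V_1$ of $G$ and a character $\varphi:V\to\Z$ killing $V\cap Z$ such that $H_1(V,L\otimes R_\varphi)$ is finite and $\varphi(V\cap\langle b\rangle)\neq0$ for all $b\in\Omega$.
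\end{lemma}

\begin{proof}
If $b\notin Z$, then $Z$ does not fix $[b]$, by Lemma \ref{separate}. Hence for some open normal $V$ the class $[b]_V$ is outside the span of $V\cap Z$ in $H_1(V,\Q)$. This condition is open in $b$ and persists when $V$ decreases. By compactness, one $V\leq V_1$ works for all $b\in\Omega$. The elements of $\Omega$ are conjugate, so there are only finitely many classes $[b]_V$. Among the characters of $V$ killing $V\cap Z$, those that are non-zero on all these classes are therefore dense. Choose one close to $\varphi_1|_V$, and apply (R1) and (R3).
\end{proof}

\begin{proposition}\label{kill}
Let $G=G_n$.
\begin{itemize}
\item[(a)] For every maximal abelian subgroup $Z$ of $G$ there are an open normal subgroup $V$ and a character $\varphi:V\to\Z$ killing $V\cap Z$ such that $H_1(V,J(G/Z)\otimes R_\varphi)$ is finite.
\item[(b)] If $n\geq1$, there are an open normal subgroup $V_0$ and, for each edge $e$ of $T$, a character $\varphi_e:V_0\to\Z$ killing $V_0\cap G_e$, with the following property. If $V\leq V_0$ is open and $\varphi:V\to\Z$ agrees with $\varphi_e$ on all vertex stabilizers in $V$, then $H_2(V,R_\varphi)$ is finite.
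\end{itemize}
\end{proposition}

\begin{proof}
We first observe that for procyclic $Z=\langle z\rangle$, part (a) follows from a local statement.
\begin{itemize}
\item[$(*)$] There are an open subgroup $V_1$ and a character $\varphi_1:V_1\to\Z$ killing $V_1\cap Z$ such that $H_1(V_1,L\otimes R_{\varphi_1})$ is finite, where $L=J(V_1/V_1\cap Z)$.
\end{itemize}
Indeed, Lemma \ref{perturb} with $\Omega=\{xzx^{-1}:x\notin V_1Z\}$ then gives $V$ and $\varphi$. We have $J(G/Z)/L\cong k[[(G\setminus V_1Z)/Z]]$. The first homology of $V$ with coefficients in this module tensored with $R_\varphi$ is a sum of groups $H_1(V\cap xZx^{-1},R_\varphi)$ with $x\notin V_1Z$. These vanish, because $\varphi$ is non-zero on the procyclic groups $V\cap xZx^{-1}$.

We now use induction on $n$. If $n=0$, then $Z$ is a free factor of an open subgroup $V_1$. So $H_1(V_1,L)=0$, and $(*)$ holds with $\varphi_1=0$. Let $n\geq1$. For every open normal subgroup $V^-$ of $G^-$, the group $V=\rho^{-1}(V^-)$ satisfies $VG^-=G$ and $V\cap G^-=V^-$. Hence
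\begin{equation}\label{shapiro}
H_1(V,(\Ind_{G^-}^GL')\otimes R_\varphi)=H_1(V^-,L'\otimes R_\varphi)
\end{equation}
for every $G^-$-module $L'$ and every character $\varphi$ of $V$.

\smallskip
(b) By conjugation it suffices to treat the edge $e=C$. Let $V^-$ and $\varphi^-$ be given by (a) for the subgroup $C$ of $G^-$. Choose $\theta:G\to\Z$ that kills $G^-$ but not $B$. Put $V_0=\rho^{-1}(V^-)$ and $\varphi_e=\varphi^-\rho+\theta$. Then $\varphi_e$ kills $V_0\cap C$. Consider the exact sequence
$$H_2(V,k[[G/A]]\otimes R_\varphi)\to H_2(V,R_\varphi)\to H_1(V,J(G/A)\otimes R_\varphi).$$
Let first $V=V_0$ and $\varphi=\varphi_e$. The right term is finite by \eqref{excision} and \eqref{shapiro}. The left term is finite by (R2), since $\varphi_e$ is non-zero on every conjugate of $B$. By (R1) both terms stay finite for smaller $V$. By \eqref{excision} they are direct sums of homology groups of vertex stabilizers in $V$, so they depend only on the restrictions of $\varphi$ to these stabilizers. This proves (b).

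\smallskip
(a) There are three cases.

1. Let $Z=A$. With $V^-$ and $\varphi^-$ as above, take $V=\rho^{-1}(V^-)$ and $\varphi=\varphi^-\rho$. This character kills $V\cap A$, and \eqref{excision} and \eqref{shapiro} apply.

2. Let $Z\leq G^-$ contain no conjugate of $c$. Apply induction and then Lemma \ref{perturb} in $G^-$, with $\Omega$ the conjugacy class of $c$. We get $V^-$ and $\varphi^-$ such that $\varphi^-$ kills $V^-\cap Z$, is non-zero on $V^-\cap xCx^{-1}$ for all $x\in G^-$, and makes $H_1(V^-,J(G^-/Z)\otimes R_{\varphi^-})$ finite. Put $V=\rho^{-1}(V^-)$ and $\varphi=\varphi^-\rho$, and consider
$$0\to\Ind_{G^-}^GJ(G^-/Z)\to J(G/Z)\to J(G/G^-)\to0.$$
After tensoring with $R_\varphi$, the left term has finite $H_1(V,-)$ by \eqref{shapiro}. So has the right term, by \eqref{excision} and (R2), because $C$ acts trivially on $J(A/C)$.

3. Let $Z$ be procyclic and act freely, and let $h$ generate $V_0\cap Z$. By Lemma \ref{crossing} there are an open $V_1\leq V_0$ containing $h$ and an edge $e$ such that $\nu_e(h)$ is a unit. Define a character of $V_1$ by
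$$\varphi_1=\varphi_e-\frac{\varphi_e(h)}{\nu_e(h)}\,\nu_e.$$
It kills $h$ and $V_1\cap G_e$, and $H_2(V_1,R_{\varphi_1})$ is finite by (b). The $e$-component of the connecting map gives a composite
$$R=H_1(\langle h\rangle,R_{\varphi_1})\to H_1(V_1,R_{\varphi_1})\to H_0(V_1\cap G_e,R_{\varphi_1})=R.$$
Modulo $s$ this is multiplication by $\nu_e(h)\neq0$. So the first map is injective, and $H_1(V_1,L\otimes R_{\varphi_1})$ is a quotient of $H_2(V_1,R_{\varphi_1})$. Thus $(*)$ holds.
\end{proof}

\begin{cor}\label{cosets}
Let $H$ be a finitely generated subgroup and $Z$ a maximal abelian subgroup of $G=G_n$. Then $Z\cap gHg^{-1}\neq1$ for only finitely many double cosets $ZgH$. In particular $H_1(Z,k[[G/H]])$ is finite.
\end{cor}

\begin{proof}
Take $V$ and $\varphi$ from Proposition \ref{kill}(a). Put $Z_1=V\cap Z$ and $M=k[[G/H]]$. For a finite quotient $X$ of $M$, the map
$$H_1(V,k[[G/Z]]\otimes X\otimes R_\varphi)\to H_1(V,X\otimes R_\varphi)$$
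has finite kernel by (R1). It is therefore injective on the torsion-free summand $H_1(Z_1,X\otimes R_\varphi)=H_1(Z_1,X)\otimes R$. In the limit, $H_1(Z_1,M)\otimes R$ embeds in the finitely generated $R$-module $H_1(V,M\otimes R_\varphi)$. So $H_1(Z_1,M)$ is finite. By (H2) only finitely many $Z_1$-orbits on $G/H$ have non-trivial stabilizer. The same holds for $Z$, which is torsion-free.
\end{proof}

\section{Homology gradients}\label{gradients}

\begin{theorem}\label{zero}
Let $H$ be a finitely generated subgroup of $G=G_n$. Then $M=k[[G/H]]$ has an open submodule $M'$ with $\beta_1^G(M')=0$.
\end{theorem}

\begin{proof}
We use induction on $n$. The finite group $H_1(G,M)$ injects into $H_1(G,M/M')$ for all small open $M'$. If $n=0$, then $H_2(G,M/M')=0$, and so $H_1(G,M')=0$.

Let $n\geq1$. By Lemma \ref{integer}, $\beta_1^G$ attains a least value $\beta$ on the open submodules of $M$, and it equals $\beta$ on all sufficiently small ones. We must show that $\beta=0$.

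By (T2) there is a finite set $\Sigma$ of vertices, in distinct $H$-orbits and with finitely generated stabilizers $H_v$, such that every vertex stabilizer in $H$ is conjugate in $H$ into one of these. The $H$-orbits of vertices correspond to the orbits of $G^-$ and of $A$ on $G/H$. Let $P^-$ and $P^A$ be the subspaces of $M$ spanned by the $G^-$-orbits and the $A$-orbits that correspond to $\Sigma$. For a finite $G$-module $W$, (H2) shows that the two groups
\begin{equation}\label{sameimage}
H_1(G^-,P^-\otimes W)\oplus H_1(A,P^A\otimes W)\ \subseteq\ H_1(G^-,M\otimes W)\oplus H_1(A,M\otimes W)
\end{equation}
have the same image in $H_1(G,M\otimes W)=H_1(H,W)$. This image is the sum of the images of the $H_1(H_v,W)$ with $v\in\Sigma$.

By induction $P^-$ has an open $G^-$-submodule with $\beta_1^{G^-}=0$. Using Lemma \ref{integer}, we fix an open $G$-submodule $M'$ so small that
$$\beta_1^G(M')=\beta,\qquad\beta_1^{G^-}(P^-\cap M')=0.$$
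Put $X=M/M'$, and take $V_0$ from Proposition \ref{kill}(b). Let $N\leq V_0$ run through the open normal subgroups of $G$, and write $h_j(S,L)=H_j(S,L\otimes k[G/N])$. We call a vector space depending on $N$ \emph{negligible} if its dimension is $o([G:N])$ as $N\to1$. In the Mayer--Vietoris sequence
$$h_1(G^-,M')\oplus h_1(A,M')\xrightarrow{\ \sigma\ }H_1(N,M')\xrightarrow{\ \tau\ }H_0(N,k[[G/C]]\otimes M')$$
the middle term has dimension $\beta[G:N]+o([G:N])$. So the theorem follows from the next two claims.

\medskip
{\bf Claim 1.} {\it The image of $\sigma$ is negligible.}

\medskip
By \eqref{restrict}, (H1) and (L2), the spaces $h_2(G,X)$, $h_1(C,X)$ and $h_1(A,P^A)$ are negligible. So is $h_2(G^-,X')$ for any fixed finite module $X'$. The kernel of $h_1(G^-,P^-)\to h_1(G^-,X)$ is negligible too. Indeed, this map factors through $h_1(G^-,P^-/P^-\cap M')$, and the kernels of the two factors are quotients of $h_1(G^-,P^-\cap M')$ and of $h_2(G^-,M/(P^-+M'))$. It follows that the preimage $F\subseteq h_1(G^-,P^-)$ of the image of $h_1(C,X)\to h_1(G^-,X)$ is negligible.

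Take an element of the domain of $\sigma$, and let $(y,y')$ be its image in $h_1(G^-,M)\oplus h_1(A,M)$. By \eqref{sameimage} some $(u,u')\in h_1(G^-,P^-)\oplus h_1(A,P^A)$ has the same image in $h_1(G,M)$. By the Mayer--Vietoris sequence for $M$, the difference $u-y$ comes from $h_1(C,M)$. As $y$ dies in $h_1(G^-,X)$, we get $u\in F$.

Thus the image of $\sigma$ is carried into the image of the negligible space $F\oplus h_1(A,P^A)$ in $h_1(G,M)$. The kernel of $h_1(G,M')\to h_1(G,M)$ is a quotient of $h_2(G,X)$. This proves Claim 1.

\medskip
{\bf Claim 2.} {\it The image of $\tau$ is negligible.}

\medskip
The group $V_0$ has finitely many orbits on the edges. So it suffices to treat the component $\tau_e$ of $\tau$ in $H_0(N,k[[V_0e]]\otimes M')$, for one edge $e$. We shall show that $\dim\ker\tau_e\geq\beta[G:N]$.

Put $\varphi=\varphi_e$ and $E=H_1(N,M'\otimes R_\varphi)$. For an open $G$-submodule $M''$ of $M'$, let $D(M'')$ consist of the elements of $E$ whose image in $H_1(N,(M'/M'')\otimes R_\varphi)$ is torsion. These submodules of the finitely generated $R$-module $E$ form a downward directed family, and the quotients $E/D(M'')$ are torsion-free. Hence the family has a least member $D=D(M'')$.

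We estimate the rank of $D$. Put $E''=H_1(N,M''\otimes R_\varphi)$. The map $E''\to E$ takes values in $D$. Its kernel is a quotient of $H_2(N,(M'/M'')\otimes R_\varphi)$, which is finite by Proposition \ref{kill}(b) and (R1). So $\rk D\geq\rk E''$. If $q$ is a power of $p$, then $R_\varphi/s^qR_\varphi=k[\Z/q\Z]$ is a permutation module for $N$ on $q$ points. Applying Shapiro's lemma to each orbit gives
$$q\rk E''+O(1)=\dim H_1(N,M''\otimes R_\varphi/s^qR_\varphi)\geq q\,[G:N]\,\beta_1^G(M''),$$
where the error is bounded independently of $q$. Since $\beta_1^G(M'')\geq\beta$, we conclude that $\rk D\geq\beta[G:N]$.

Now $\varphi$ kills the stabilizer in $N$ of every edge in $V_0e$. Hence for every finite quotient $X'$ of $M'$, the module
$$H_0(N,k[[V_0e]]\otimes X'\otimes R_\varphi)\cong\bigoplus_{f\in N\backslash V_0e}H_0(N_f,X')\otimes R$$
is torsion-free. The image of $D$ in it under the connecting map is torsion, by the minimality of $D$, and so is zero. Passing to the inverse limit over $X'$, we see that the connecting map $E\to H_0(N,k[[V_0e]]\otimes M'\otimes R_\varphi)$ kills $D$.

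Finally we reduce modulo $s$. Since $E/D$ is torsion-free, we have
$$D/sD\hookrightarrow E/sE\hookrightarrow H_1(N,M'),$$
and by naturality the image lies in $\ker\tau_e$. Thus $\dim\ker\tau_e\geq\rk D\geq\beta[G:N]$. This proves Claim 2.
\end{proof}

We can now pass from an asymptotic statement to an exact one.

\begin{theorem}\label{free}
Let $H$ be a finitely generated subgroup of $G=G_n$. Then $M=k[[G/H]]$ has an open submodule $M_0$ that is free over $k[[\Gamma]]$ for all sufficiently small $\Gamma\in\mathcal N$.
\end{theorem}

\begin{proof}
Take $Y$ and $J$ from Lemma \ref{dimtwo}. By Corollary \ref{cosets} the group $H_1(G,k[[Y]]\otimes M)=\bigoplus_iH_1(A_i,M)$ is finite. As $H_2(G,M)$ is finite, so is $H_1(G,J\otimes M)$. It therefore injects into $H_1(G,J\otimes(M/M_0))$ for all small open $M_0$. Since $H_2(G,J\otimes(M/M_0))=0$, we get $H_1(G,J\otimes M_0)=0$. So $J\otimes M_0$ is a free $k[[G]]$-module. By Theorem \ref{zero} and Lemma \ref{integer} we may also assume that $\beta_1^G(M_0)=0$.

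The quotients $A_i/(A_i\cap\Gamma)$ are torsion-free, so $A_i\cap\Gamma=1$ for all $i$ once $\Gamma\in\mathcal N$ is small enough. Then $\Gamma$ acts freely on $Y$, and $H_1(\Gamma,k[[Y]]\otimes M_0)=0$. Hence $H_1(\Gamma,M_0)$ embeds in $H_0(\Gamma,J\otimes M_0)$, which is a product of copies of the domain $k[[G/\Gamma]]$. So $H_1(\Gamma,M_0)$ is torsion-free. For small $\Gamma$ it has rank $0$ by Lemma \ref{integer}, and therefore it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $G\leq G_n$.

(i) If $G$ is abelian, all $U_i$ are isomorphic to $G$ and the statement is clear. Assume that $G$ is non-abelian, and let $\mu$ be its normalized Haar measure.

We first show that $\mu(Z_1H_1)=0$ whenever $Z_1\leq G$ is abelian and $H_1$ is a conjugate of $H$ in $G$. As $U$ decreases through the open subgroups containing $H_1$, the numbers $\mu(Z_1U)=[Z_1:Z_1\cap U]/[G:U]$ are powers of $p$ that decrease to $\mu(Z_1H_1)$. If this limit were positive, the sets $Z_1U$ would stabilize, and $Z_1H_1$ would contain an open subgroup $U'\geq H_1$. Every $U$ between $H_1$ and $U'$ would then equal $(Z_1\cap U)H_1$, so that $d(U)\leq d(Z_1)+d(H)$. As $H_1$ has infinite index and $\chi(G)<0$, this contradicts Theorem B.

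Let $1\neq x\in G$. Let $Z$ be its centralizer in $G_n$, and put $Z_1=Z\cap G$. Each double coset $ZgH$ meets $G$ in at most one double coset $Z_1g'H$. By Corollary \ref{cosets} and the previous paragraph, $\langle x\rangle\cap gHg^{-1}=1$ for almost all $g\in G$. Dominated convergence gives
$$\frac{|\langle x\rangle\backslash G/U_i|}{[G:U_i]}=\int_G\frac{d\mu(g)}{[\langle x\rangle:\langle x\rangle\cap gU_ig^{-1}]}\longrightarrow0.$$
A non-trivial abelian subgroup $S$ of $G$ therefore has $o([G:U_i])$ orbits on $G/U_i$, and each orbit contributes at most $2^{d(S)}$ to the dimension of the homology. Hence
\begin{equation}\label{small}
\dim H_j(S,k[G/U_i])=o([G:U_i])
\end{equation}
for such $S$ and all $j$.

It follows that \eqref{small} holds for $j\geq2$ and every finitely generated $S\leq G$. To see this, use induction on the least $m$ such that $S$ embeds in some $G_m$. If $m=0$, the homology vanishes. Otherwise apply the Mayer--Vietoris sequence of the splitting (T2), whose vertex groups are abelian or embed in $G_{m-1}$, and whose edge groups are procyclic.

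Taking $S=G$ proves (i) for $j\geq2$. The case $j=0$ is trivial, and the case $j=1$ then follows from $\chi(U_i)=[G:U_i]\chi(G)$.

\smallskip
(ii) Apply Theorem \ref{free} to $H\leq G_n$. The module $M_0$ contains the kernel of $k[[G_n/H]]\to k[G_n/U']$ for some open subgroup $U'$ of $G_n$ containing $H$. Put $U=U'\cap G$. Then $J(U/H)\subseteq M_0$.

The group $\Gamma\cap U$ is free, so its second homology vanishes with all coefficients. Hence $H_1(\Gamma\cap U,J(U/H))$ embeds in $H_1(\Gamma\cap U,M_0)=0$. By \eqref{harris} we get $\beta_1^U(J(U/H))=0$, which is the assertion for $j=2$.

For $j\geq3$ the assertion follows from (L2), \eqref{restrict} and the exact sequence of the pair $(U,H)$. For $j=0$ the relative homology is zero. The case $j=1$ now follows, since the alternating sum of the dimensions of the relative homology groups is $(\chi(U)-\chi(H))[U:N_i]$.
\end{proof}

\section{The intersection property}

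The count along a composition series in the next proof is modelled on \cite{J,JS}.

\begin{proof}[Proof of Theorem C]
Let $G\leq G_n$. Distinct double cosets $HgK$ in $G$ remain distinct in $G_n$, so we may assume that $G=G_n$. Put $M=k[[G/H]]$ and $P=k[[G/K]]$. By Theorem \ref{free} and Lemma \ref{integer}, choose open submodules $M_0\subseteq M$ and $P_0\subseteq P$, and then $\Gamma\in\mathcal N$, such that
\begin{itemize}
\item $M_0$ and $P_0$ are free over $k[[\Gamma]]$;
\item $\Gamma$ acts trivially on $X=P/P_0$;
\item $r_\Gamma(M)=\rchi(H)$ and $r_\Gamma(P)=\rchi(K)$.
\end{itemize}
Put $Q=G/\Gamma$. All ranks below are taken over $k[[Q]]$.

Choose $G$-submodules $M_0\subset M_1\subset\dots\subset M_m=M$ with $M_i/M_{i-1}\cong k$. Since $\Gamma$ is free, there are exact sequences
$$0\to H_1(\Gamma,M_{i-1})\to H_1(\Gamma,M_i)\to I_i\to0,$$
$$0\to H_1(\Gamma,M_{i-1}\otimes P)\to H_1(\Gamma,M_i\otimes P)\to I_i'\to0,$$
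with $I_i\subseteq H_1(\Gamma,k)$ and $I_i'\subseteq H_1(\Gamma,P)$. Both $H_1(\Gamma,M_0)$ and $H_1(\Gamma,M_0\otimes P)$ vanish. Hence $H_1(\Gamma,M\otimes P)$ is finitely generated over $k[[Q]]$, and
$$\sum_i\rk I_i=\rchi(H),\qquad\sum_i\rk I_i'=\rk H_1(\Gamma,M\otimes P).$$

We have $\rk I_i'\leq\rchi(K)$ for every $i$. Moreover $H_1(\Gamma,P)$ injects into $H_1(\Gamma,X)=H_1(\Gamma,k)\otimes X$, because $P_0$ is free over $k[[\Gamma]]$. The map from $H_1(\Gamma,M_i\otimes P)$ to this group factors through $H_1(\Gamma,M_i\otimes X)=H_1(\Gamma,M_i)\otimes X$. So $I_i'$ embeds in $I_i\otimes X$, which has a finite filtration with factors $I_i$. Thus $\rk I_i'=0$ whenever $\rk I_i=0$. At most $\rchi(H)$ of the $I_i$ have non-zero rank, and therefore
\begin{equation}\label{bound}
\rk H_1(\Gamma,M\otimes P)\leq\rchi(H)\,\rchi(K).
\end{equation}

Now $M\otimes P=k[[G/H\times G/K]]$. The $G$-orbits on $G/H\times G/K$ correspond to the double cosets $HgK$, with stabilizers $S_g=H\cap gKg^{-1}$. Apply (H2) with coefficients $k[[Q]]$. For every finite set $\Delta$ of representatives of distinct double cosets, we get an embedding
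\begin{equation}\label{orbits}
\bigoplus_{g\in\Delta}H_1(\Gamma,k[[G/S_g]])\hookrightarrow H_1(\Gamma,M\otimes P).
\end{equation}
As $k[[Q]]$ is Noetherian, each summand is finitely generated. In the exact sequence
$$H_0(Q,H_1(\Gamma,k[[G/S_g]]))\to H_1(S_g,k)\to H_1(S_g\Gamma/\Gamma,k)$$
the left term is therefore finite. The right term is finite because $Q$ is $p$-adic analytic. Hence $S_g$ is finitely generated, and in particular so is $H\cap K$.

It follows that $S_g\in\mathcal L$. By \eqref{harris} and (L2), the summand for $g$ in \eqref{orbits} has rank at least $\beta_1^G(k[[G/S_g]])=\rchi(S_g)$. Together with \eqref{bound}, this gives $\sum_{g\in\Delta}\rchi(S_g)\leq\rchi(H)\rchi(K)$ for every $\Delta$.
\end{proof}

\begin{cor}\label{core}
Let $H$ be a finitely generated subgroup of $G\in\mathcal L$. Then $H\cap gHg^{-1}$ is abelian for all $g$ outside at most $\rchi(H)^2$ double cosets $HgH$. In particular, if $G$ is non-abelian and $H$ contains a non-trivial normal subgroup of $G$, then $H$ is open.
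\end{cor}

\begin{proof}
The first assertion follows from Theorem C and (L2). Suppose that $G$ is non-abelian. A non-trivial normal subgroup of $G$ is then non-abelian, because maximal abelian subgroups are malnormal. If $H$ contains one, it follows that $H\backslash G/H$ is finite.

If $H\leq U'<U$ with $U$ open and $[U:U']=p$, then $H$ fixes the $p$ cosets of $U'$ in $U$. So $|H\backslash G/U'|>|H\backslash G/U|$. There is thus no infinite chain of open subgroups above $H$, and $H$ is open.
\end{proof}

{\bf Remark.} In an abstract limit group every finitely generated subgroup is a retract of a subgroup of finite index \cite{W}. Theorem \ref{free} serves above as a homological substitute for this property. It does not decide whether the property itself holds in $\mathcal L$.

\end{document}
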